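\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmA}{Theorem 1.1.A}
\newtheorem*{thmB}{Theorem 1.1.B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Res}{\operatorname{Res}}

\title[Cohen--Macaulay symbolic Rees algebras in positive characteristic]
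{Cohen--Macaulay symbolic Rees algebras of\\ space monomial curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the symbolic Rees algebra of a monomial curve in affine $3$-space when the corresponding blowup of a weighted projective plane has a negative curve of multiplicity one. In positive characteristic this algebra is always finitely generated, and we determine when it is Cohen--Macaulay. The answer is the same for every prime $p$: the algebra is Cohen--Macaulay in characteristic $p$ if and only if it is finitely generated in characteristic zero. The main step is to express the first obstruction to extending sections from the negative curve as a sum of two residues, and to show that it takes the value $\pm1$. This also gives a short proof of the finite generation criterion of Inagawa and Kurano.
\end{abstract}

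\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic.

Fix pairwise coprime positive integers $a,b,c$ and grade $S=k[X,Y,Z]$ by giving the variables degrees $a,b,c$. Let $\fp\subset S$ be the ideal of the monomial curve $(\tau^a,\tau^b,\tau^c)$, and let
\[ R=\bigoplus_{n\geq 0}\fp^{(n)}T^n\subset S[T] \]
be its symbolic Rees algebra. The ideal $\fp$ defines a point $e$ in the torus of $\PP(a,b,c)$, and $R[T^{-1}]$ is the Cox ring of $\Bl_e\PP(a,b,c)$.

There are two basic questions about $R$. The first is whether it is Noetherian, or equivalently, whether the blowup is a Mori Dream Space. Huneke \cite{Huneke} and Cutkosky \cite{Cutkosky} reduced this to finding two disjoint curves on the blowup. Cutkosky also showed that in positive characteristic it suffices to find one curve of negative self-intersection besides the exceptional curve.

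The second question is whether a Noetherian $R$ is Cohen--Macaulay. Goto, Nishida and Shimoda \cite{GNS} gave a criterion in terms of the ideals $\fp^{(n)}$, and Morimoto and Goto \cite{MG} found examples in positive characteristic where the answer is no. The two questions met in the work of Goto, Nishida and Watanabe \cite{GNW}. For the triples $(7n-3,5n^2-2n,8n-3)$ with $n\geq4$ and $3\nmid n$, they showed that $R$ is not Cohen--Macaulay in positive characteristic and is not Noetherian in characteristic zero. Our goal is to show that these two failures always occur together, for each prime separately, when the negative curve has multiplicity one at $e$.

More precisely, we assume for the rest of the article that $\fp$ contains a binomial
\begin{equation}\label{eqn-f}
f=Z^u-X^sY^t,\qquad u,s,t>0,\quad \gcd(u,s,t)=1,\qquad \theta:=\frac{(\deg f)^2}{abc}<1 .
\end{equation}
The inequality says that $f$ defines a negative curve on the blowup. By Herzog's description of the generators of $\fp$ \cite{Herzog}, such an $f$ exists, after permuting the variables, whenever $\fp$ is not a complete intersection and the blowup has a negative curve of multiplicity one. This is the setting of \cite{KN,IK}, and it includes the triples above.

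In characteristic zero the first question is settled in this setting. Many non-Noetherian examples were found by Gonz\'alez and Karu \cite{GK} and by Kurano and Nishida \cite{KN}, and Inagawa and Kurano \cite{IK} then proved a necessary and sufficient condition, which they call EMU. To state it, sort the monomials of degree $ab$ into classes, putting two monomials in the same class if they are congruent modulo $f$. We will see that there are $u+1$ classes. The condition is:
\begin{itemize}
\item[$(\ast)$] The sizes of the classes, in increasing order, are at least $1,1,2,3,\ldots,u$.
\end{itemize}

Our main theorem says that $(\ast)$ also answers the second question, in every characteristic. It has two parts, and most of the work goes into the first.

\begin{thmA}
If $(\ast)$ fails, then in every characteristic $p>0$ the ring $R$ is Noetherian but not Cohen--Macaulay. In characteristic zero it is not Noetherian.
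\end{thmA}

\begin{thmB}
If $(\ast)$ holds, then in every characteristic $R$ is a Noetherian Gorenstein ring.
\end{thmB}
\setcounter{proposition}{1}

The last sentence of Theorem~1.1.A is the theorem of Inagawa and Kurano. We do not use their result; it comes out of the same computation as the rest. That computation also shows how finite generation is lost as $p$ grows.

\begin{theorem}\label{thm-degree}
Suppose that $(\ast)$ fails and that $k$ has characteristic $p\geq u$. Then every set of bihomogeneous generators of $R$ contains an element whose degree in $T$ is a positive multiple of $pu$.
\end{theorem}

\begin{corollary}\label{cor-main}
For any prime $p$, the following are equivalent.
\begin{enumerate}[(a)]
\item $R$ is Cohen--Macaulay in characteristic $p$.
\item $R$ is Gorenstein in every characteristic.
\item $R$ is Noetherian in characteristic zero.
\item For every $n$, the ideal $\fp^{(n)}$ has the same Hilbert function in characteristic $p$ as in characteristic zero.
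\item Condition $(\ast)$ holds.
\end{enumerate}
\end{corollary}

Let us explain where the difficulty lies. If $R$ is Cohen--Macaulay, then $\fp^{(u)}$ contains a form of degree $ab$ that is not divisible by $f$. When this happens for infinitely many $p$, such a form also exists in characteristic zero. Arguments of this kind go back to \cite{GNW}, and together with \cite{IK} they give Theorem~1.1.A for all sufficiently large $p$. For a small prime, however, the form may exist even though $(\ast)$ fails. We therefore consider the obstructions for many divisor classes at once. They define a homomorphism from a subgroup of $\ZZ^2$ to $k$, and we prove that this homomorphism is nonzero in every characteristic.

\begin{example}\label{ex-intro}
\begin{enumerate}
\item For $(a,b,c)=(12,13,17)$ we have $f=Z^3-XY^3$, and the classes have sizes $1,1,1,3$. Thus $R$ is not Cohen--Macaulay in any positive characteristic.
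\item For $(12,29,13)$ we have $f=Z^5-X^3Y$, and the sizes are $1,1,2,3,4,5$. Thus $R$ is always Gorenstein.
\item For $(23,29,39)$ we have $f=Z^4-X^3Y^3$, and the sizes are $1,1,2,2,4$. In characteristic $2$ the ideal $\fp^{(4)}$ does contain a form of degree $ab$ not divisible by $f$, see Example~\ref{ex-two}. Nevertheless $R$ is not Cohen--Macaulay.
\end{enumerate}
\end{example}

\begin{remark}
The proofs depend on the negative curve being defined by a binomial. We prove nothing about triples whose negative curve has higher multiplicity, such as those in \cite{GGK,Kurano}. In particular, we do not decide whether a Noetherian $R$ is Cohen--Macaulay in characteristic zero for all $a,b,c$.
\end{remark}

\section{Lifting polynomials from the negative curve}\label{sec-lift}

In this section we translate the problem to lattice points in triangles, and we give a sufficient condition for a polynomial on the curve $f=0$ to come from $\fp^{(n)}$.

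\subsection{Triangles and columns.}

The Laurent monomials of degree zero in $X,Y,Z$ form a lattice of rank two, in which $y=Z^u/X^sY^t$ is primitive. Complete $y$ to a basis $x,y$, and let $\alpha,\beta,\nu:\ZZ^2\to\ZZ$ give the exponents of $X,Y,Z$ in $x^iy^j$. Since $\gcd(a,b)=1$, the form $\nu$ is surjective and its kernel is generated by $X^b/Y^a$. Also $\nu(0,1)=u$. After replacing $x$ by $x^{-1}$ if necessary, we therefore have $X^b/Y^a=x^uy^v$ with $v$ prime to $u$, and
\[ \nu=uj-vi,\qquad \alpha=\frac{bi-s\nu}{u},\qquad \beta=\frac{-ai-t\nu}{u}. \]
From $uc=sa+tb$ we get
\begin{equation}\label{eqn-theta}
\frac{us}{b}+\frac{ut}{a}=\theta<1 .
\end{equation}

For $\Theta\subset\RR^2$, let $V(\Theta)\subset k[x^{\pm1},y^{\pm1}]$ be the span of the monomials with exponent in $\Theta$. \emph{Column $i$} of $\Theta$ is the set of lattice points of $\Theta$ with first coordinate $i$. We write
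\[ z=y-1,\qquad \fm=(x-1,z),\qquad \overline F=F(x,1). \]

By a \emph{triangle} we will always mean a set
\[ \Delta=\{\alpha\geq c_1,\ \beta\geq c_2,\ \nu\geq c_3\},\qquad c_1,c_2,c_3\in\ZZ . \]
Its \emph{degree} is $d=-(ac_1+bc_2+cc_3)$. Triangles of the same degree are lattice translates of each other. For $d>0$ the side $\nu=c_3$ is the lower side, its endpoints are the only leftmost and rightmost points of $\Delta$, and the width of $\Delta$ is $ud/ab$. Multiplication by $X^{-c_1}Y^{-c_2}Z^{-c_3}$ identifies $V(\Delta)$ with $S_d$. After inverting $XYZ$, the ideals $\fp$ and $fS$ are generated by $\fm$ and $z$. Hence under this identification
\[ (\fp^{(n)})_d=V(\Delta)\cap\fm^n,\qquad (fS)_d=V(\Delta)\cap(z). \]
Note that $fS\cap\fp^{(n)}=f\fp^{(n-1)}$ for $n\geq1$. We let $\Delta_0$ be the triangle of degree $ab$ whose lower side joins $(0,0)$ to $w_0=(u,v)$. Its nonempty columns are the classes in condition $(\ast)$.

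A triangle $\Delta$ is the intersection of its left and right cones
\[ \Delta^-=\{\alpha\geq c_1,\ \nu\geq c_3\},\qquad \Delta^+=\{\beta\geq c_2,\ \nu\geq c_3\}. \]
When $c_1=c_2=c_3=0$ we denote these cones by $\Lambda^-$ and $\Lambda^+$. For $i\geq0$, the vertical slice of $\Lambda^-$ over $i$ has length $ib/us$, and the slice of $\Lambda^+$ over $-i$ has length $ia/ut$. By \eqref{eqn-theta}, column $1$ of $\Lambda^-$ and column $-1$ of $\Lambda^+$ are nonempty. Translating by their points, we see that the column sizes of any $\Delta^-$ weakly increase from left to right, and those of any $\Delta^+$ weakly decrease.

For $j\geq0$, let $\lambda_j(\Delta)$ be the first column of $\Delta^-$ with more than $j$ points, and let $\rho_j(\Delta)$ be the last such column of $\Delta^+$. The two cones have the same lower boundary line, so column $i$ of $\Delta$ has more than $j$ points exactly when $\lambda_j(\Delta)\leq i\leq\rho_j(\Delta)$. Put
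\[ e_j(\Delta,n)=\rho_j(\Delta)-\lambda_j(\Delta)+1-(n-j). \]
For the cones $\Lambda^\pm$ and $n=0$ we simply write $\lambda_j$, $\rho_j$ and
\[ e_j=\rho_j-\lambda_j+1+j . \]
Thus $\lambda_0=\rho_0=0$, $e_0=1$, and $e_j(\mu\Delta_0,\mu u)=e_j$ for all integers $\mu\geq1$.

\begin{lemma}\label{lem-e}
\begin{enumerate}
\item $e_{i+j}(\Delta,n)\geq e_i(\Delta,n)+e_j-1$.
\item $e_j>(j+1)(1-\theta)-2$. In particular, $e_j\geq-1$.
\item Condition $(\ast)$ holds if and only if $e_j\geq0$ for all $j<u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of $i+1$ consecutive points in a column of $\Delta^\pm$ and $j+1$ consecutive points in a column of $\Lambda^\pm$ consists of $i+j+1$ points in a column of $\Delta^\pm$. Therefore
\begin{equation}\label{eqn-sub}
\lambda_{i+j}(\Delta)\leq\lambda_i(\Delta)+\lambda_j,\qquad \rho_{i+j}(\Delta)\geq\rho_i(\Delta)+\rho_j,
\end{equation}
which gives (1).

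A slice of length at least $j+1$ contains more than $j$ lattice points. Hence $\lambda_j<(j+1)us/b+1$ and $-\rho_j<(j+1)ut/a+1$. Now (2) follows from \eqref{eqn-theta}.

The nonempty columns of $\Delta_0$ are $0,1,\ldots,u$, and $\max(0,u-j+e_j)$ of them have more than $j$ points. Condition $(\ast)$ says that this number is at least $u-j$ for $1\leq j<u$. This proves (3).
\end{proof}

\subsection{Lifting.}

The next lemma is a form, valid in all characteristics, of the column counting argument used in \cite{GK} and \cite[Section~2]{GGK}.

\begin{lemma}\label{lem-lift}
Let $\Theta\subset\RR^2$ and $q\geq1$. Suppose that for every $j$ with $q\leq j<n$ there are $n-j$ consecutive columns of $\Theta$, each containing $j+1$ consecutive points. Then every $F\in V(\Theta)$ that lies in $\fm^n+(z^q)$ is congruent modulo $z^q$ to an element of $V(\Theta)\cap\fm^n$.
\end{lemma}

\begin{proof}
Suppose that $F\in\fm^n+(z^j)$ with $q\leq j<n$. Then $F\equiv z^jh(x)$ modulo $\fm^n+(z^{j+1})$, where $h$ matters only modulo $(x-1)^{n-j}$. Any $n-j$ consecutive powers of $x$ span $k[x^{\pm1}]/(x-1)^{n-j}$, so we may take $h=\sum h_ix^i$ with $i$ running through the given columns. Let $(i,b_i)$ be the lowest of the $j+1$ given points in column $i$. Then $z^j\sum h_ix^iy^{b_i}$ lies in $V(\Theta)$, and subtracting it moves $F$ into $\fm^n+(z^{j+1})$. We repeat this until $j=n$, and note that $z^n\in\fm^n$.
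\end{proof}

For $q=1$ the condition on $F$ says that $(x-1)^n$ divides $\overline F$. Let $\fq_n\subset S$ be the homogeneous ideal defined by this condition. It is the $\fp$-primary component of $fS+\fp^{(n)}$.

\begin{definition}
We say that $(L_n)$ holds if $\fq_n=fS+\fp^{(n)}$.
\end{definition}

Equivalently, the one-dimensional graded ring $S/(fS+\fp^{(n)})$ is Cohen--Macaulay. In terms of triangles, $(L_n)$ says that for every $\Delta$, every multiple of $(x-1)^n$ with exponents in $[\lambda_0(\Delta),\rho_0(\Delta)]$ equals $\overline F$ for some $F\in V(\Delta)\cap\fm^n$. Only triangles with exactly $n+1$ nonempty columns can cause trouble:

\begin{lemma}\label{lem-two}
If $\Delta$ has degree $d$ and $e_0(\Delta,n)\geq2$, then $(\fq_n)_d=(fS+\fp^{(n)})_d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-e} we have $e_j(\Delta,n)\geq 2+e_j-1\geq0$ for all $j$. Apply Lemma~\ref{lem-lift} with $q=1$.
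\end{proof}

\subsection{Curves disjoint from the negative curve.}

Let $F\in V(\Delta)\cap\fm^n$ with $n\geq1$ and $\overline F\neq0$. The exponents of $\overline F$ span an interval of length at least $n$, so
\begin{equation}\label{eqn-width} n\leq \frac{ud}{ab}. \end{equation}
If equality holds, we call $F$ a \emph{partner} of $f$. In that case both ends of the lower side of $\Delta$ are lattice points. After a translation and a scaling we then have
\[ \Delta=\mu\Delta_0,\qquad n=\mu u,\qquad \overline F=(1-x)^{\mu u} \]
for an integer $\mu\geq1$, which we call the \emph{order} of the partner. Geometrically, a partner defines a curve on the blowup that is disjoint from the negative curve.

We will use the following two criteria. They are stated in the references for the localization of $S$ at $(X,Y,Z)$, and they carry over to $S$ because everything is graded.

\begin{theorem}[{\cite[Theorem~3.1]{Huneke}, \cite[Theorem~1.1]{GNS}}]\label{thm-criteria}
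Let $g_1\in\fp^{(n_1)}$ and $g_2\in\fp^{(n_2)}$ be homogeneous, with $n_1,n_2\geq1$, and suppose that
\[ \dim_k S/(Z,g_1,g_2)=n_1n_2\dim_k S/(ZS+\fp). \]
Then $R$ is Noetherian. It is Gorenstein if and only if $S/\big((g_1,g_2)+\fp^{(n)}\big)$ is Cohen--Macaulay for $1\leq n\leq n_1+n_2-2$.
\end{theorem}

The next lemma is known (see \cite{Cutkosky,GK,KN}). We include the short proof.

\begin{lemma}\label{lem-partner}
\begin{enumerate}
\item If $g$ is a partner of order $\mu$, then $f,g$ satisfy the hypothesis of Theorem~\ref{thm-criteria} with $n_1=1$ and $n_2=\mu u$.
\item If $R$ is Noetherian, then every set of bihomogeneous generators of $R$ contains an element $gT^{\mu u}$, where $g$ is a partner of order $\mu$.
\item In characteristic $p>0$ a partner exists, and hence $R$ is Noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $g$ contains both $X^{\mu b}$ and $Y^{\mu a}$, while $f\equiv-X^sY^t$ modulo $Z$. So $Z,f,g$ is a regular sequence of degrees $c$, $uc$, $\mu ab$, and the quotient has dimension $\mu uc$. On the other hand, $\dim_kS/(ZS+\fp)=c$.

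(2) We may assume that the generating set is finite. Since $e_0(\mu\Delta_0,\mu u-1)=2$, Lemma~\ref{lem-two} gives a form of degree $\mu ab$ in $\fp^{(\mu u-1)}$ that is not divisible by $f$. Write it in terms of the generators. One of the resulting products is not divisible by $f$, so some generator not divisible by $f$ has $n/d\geq(\mu u-1)/\mu ab$. As $\mu$ is arbitrary, one generator gives equality in \eqref{eqn-width}.

(3) Choose any $F\in V(\Delta_0)$ with $\overline F=(1-x)^u$, and a power $q$ of $p$ with $q(1-\theta)\geq1$. Then $F^q\in V(q\Delta_0)$ is congruent to $(1-x)^{qu}$ modulo $z^q$. By Lemma~\ref{lem-e}(2) we have $e_j\geq0$ for $j\geq q$. Lemma~\ref{lem-lift} now turns $F^q$ into a partner of order $q$.
\end{proof}

\section{The obstruction}\label{sec-ob}

In this section we assume that $(\ast)$ fails. Let $N$ be the smallest index with $e_N<0$. By Lemma~\ref{lem-e},
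\[ 1\leq N<u,\qquad e_N=-1 . \]
We will attach an element $\ob(w)\in k$ to certain vectors $w\in\ZZ^2$, and compute it for two of them.

\subsection{The columns of the two cones.}

Let $\delta_i\in\{0,\ldots,u-1\}$ be the residue of $-vi$ modulo $u$. This is the value of $\nu$ at the lowest point in column $i$ of the half-plane $\nu\geq0$. The numbers $\delta_0,\ldots,\delta_{u-1}$ are distinct. Exchanging $X$ and $Y$ reflects the picture in the vertical axis and does not change the numbers $e_j$.

\begin{lemma}\label{lem-M}
We have $e_j=0$ for $0<j<N$. After possibly exchanging $X$ and $Y$, there is an integer $M$ with $1\leq M\leq N$ such that:
\begin{enumerate}
\item Column $M$ of $\Lambda^-$ and column $M-N$ of $\Lambda^+$ both have exactly $N$ points. In particular, $\lambda_N\geq M+1$ and $\rho_N\leq M-N-1$.
\item $\delta_i<\delta_M$ for $0\leq i<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
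Column $0$ of each cone is a single point, so $\lambda_1\geq1$ and $\rho_1\leq-1$. If $N=1$, then $\lambda_1-\rho_1=3$, and we may assume that $\lambda_1=2$. Then $M=1$ satisfies (1) and (2).

Let now $N\geq2$. For $0<j<N$, Lemma~\ref{lem-e}(1) gives $-1=e_N\geq e_j+e_{N-j}-1\geq-1$. Hence $e_j=0$, and both inequalities in \eqref{eqn-sub} are equalities:
\begin{equation}\label{eqn-add}
\lambda_N=\lambda_j+\lambda_{N-j},\qquad\rho_N=\rho_j+\rho_{N-j}.
\end{equation}
From $e_1=0$ we get $\lambda_1=1$ and $\rho_1=-1$. Put $M=\lambda_{N-1}\geq1$. From $e_{N-1}=0$ we get $\rho_{N-1}=M-N$, so $M<N$. By \eqref{eqn-add}, $\lambda_N=M+1$ and $\rho_N=M-N-1$. This proves (1).

Suppose that (2) fails. Since $M<u$, we then have $\delta_i>\delta_M$ for some $0<i<M$, and so $\delta_i+\delta_{M-i}=\delta_M+u$. Let $j,j'\geq1$ be the sizes of columns $i$ and $M-i$ of $\Lambda^-$. The sum of these columns gives $j+j'-1$ points in column $M$. It misses the lowest point of that column, where $\nu=\delta_M$. Hence $j+j'\leq N$, and
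\[ \lambda_j+\lambda_{N-j}\geq\lambda_j+\lambda_{j'}\geq(i+1)+(M-i+1)>\lambda_N . \]
This contradicts \eqref{eqn-add}.
\end{proof}

We fix such an $M$ from now on.

\subsection{A sum of two residues.}

\begin{definition}
Let $w\in\ZZ^2$ have first coordinate $n\geq1$. An \emph{approximate section of type $w$} is a Laurent polynomial $F\in\fm^n$ with $\overline F=(1-x)^n$ such that
\[ F\in V(\Lambda^-)+z^Nh^-+(z^{N+1}),\qquad F\in V(w+\Lambda^+)+z^Nh^++(z^{N+1}) \]
for some $h^-,h^+\in k[x^{\pm1}]$. We let $\Sigma$ be the set of all $w$ for which an approximate section exists. For $w\in\Sigma$ we put
\[ \ob(w)=\Res_{x=0}(h^-\omega_n)+\Res_{x=\infty}(h^+\omega_n),\qquad \omega_n=(1-x)^{N-n}\frac{dx}{x^{M+1}} . \]
\end{definition}

The form $\omega_n$ is chosen so that
\begin{equation}\label{eqn-res}
\Res_{x=0}(x^i\omega_n)=0\ \text{ for } i\geq M+1,\qquad
\Res_{x=\infty}(x^i\omega_n)=0\ \text{ for } i\leq n+M-N-1 .
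\end{equation}
Indeed, in the second case $x^i\omega_n/dx$ is a rational function of degree at most $-2$.

\begin{proposition}\label{prop-ob}
The element $\ob(w)$ depends only on $w$. The set $\Sigma$ is closed under addition, and $\ob$ extends to a homomorphism from the subgroup of $\ZZ^2$ generated by $\Sigma$ to the additive group of $k$.
\end{proposition}

\begin{proof}
The exponents of a nonzero multiple of $z^j$ in $k[y^{\pm1}]$ do not fit in $j$ consecutive integers. Therefore, if an element of $V(\Lambda^-)$ is congruent to $z^jh(x)$ modulo $z^{j+1}$, then all exponents of $h$ are at least $\lambda_j$. For an element of $V(w+\Lambda^+)$ they are at most $n+\rho_j$. Taking $j=N$ and using Lemma~\ref{lem-M}(1) and \eqref{eqn-res}, we see that for a given $F$ the two residues do not depend on the choice of $h^\pm$.

Next let $F,F'$ be two approximate sections of type $w$. Their difference is divisible by $z$. Suppose that $F-F'\equiv z^jh(x)$ modulo $z^{j+1}$, with $1\leq j\leq N$. Since $F-F'\in\fm^n$, the polynomial $h$ is divisible by $(1-x)^{n-j}$ when $j\leq n$. If $j<N$, then the exponents of $h$ lie in $[\lambda_j,n+\rho_j]$. This interval contains $\max(0,n-j)$ integers because $e_j=0$, and so $h=0$. We may thus take $j=N$. Then the polynomials $h^\pm$ for $F$ can be obtained from those for $F'$ by adding $h$. The form $h\omega_n$ has no poles other than $0$ and $\infty$, so its residues at these two points add up to zero. Hence $F$ and $F'$ give the same value.

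Finally, let $F_1,F_2$ be approximate sections of types $w_1,w_2$, with first coordinates $n_1,n_2$. Since $2N\geq N+1$, the product $F_1F_2$ is an approximate section of type $w_1+w_2$, with
\[ h^\pm=h_1^\pm(1-x)^{n_2}+h_2^\pm(1-x)^{n_1}. \]
Thus $h^\pm\omega_{n_1+n_2}=h_1^\pm\omega_{n_1}+h_2^\pm\omega_{n_2}$, and $\ob$ is additive on $\Sigma$. An additive map from $\Sigma$ to a group extends uniquely to the group of differences.
\end{proof}

The following lemma is our only way of showing that the obstruction vanishes.

\begin{lemma}\label{lem-zero}
Let $w$ have first coordinate $n\geq1$, and let $F\in\fm^n$ with $\overline F=(1-x)^n$. Suppose that every exponent of $F$ outside $\Lambda^-$ lies in a column $i\geq M+1$, and that every exponent of $F$ outside $w+\Lambda^+$ lies in a column $i\leq n+M-N-1$. Then $w\in\Sigma$ and $\ob(w)=0$.
\end{lemma}

\begin{proof}
For $i\geq M+1$, column $i$ of $\Lambda^-$ contains $N$ consecutive points, and $N$ consecutive powers of $y$ span $k[y^{\pm1}]/(z^N)$. So every monomial $x^iy^j$ with $i\geq M+1$ lies in $V(\Lambda^-)+kx^iz^N+(z^{N+1})$. This shows that $h^-$ exists and can be chosen with all exponents at least $M+1$. In the same way, $h^+$ can be chosen with all exponents at most $n+M-N-1$. Both residues vanish by \eqref{eqn-res}.
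\end{proof}

\subsection{Two special vectors.}

Let $w_A$ be the lattice point directly below column $M$ of $\Lambda^-$, so that $\nu(w_A)=\delta_M-u$. Let $w_B$ be the vector that translates column $M-N$ of $\Lambda^+$ onto column $M$ of $\Lambda^-$. The first coordinates of $w_A$ and $w_B$ are $M$ and $N$. We have $\nu(w_B)=\delta_M-\delta_{M-N}$, and since $0<N<u$,
\begin{equation}\label{eqn-wB} 0<|\nu(w_B)|<u . \end{equation}

\begin{lemma}\label{lem-unit}
The vector $w_A$ lies in $\Sigma$, and $\ob(w_A)=(-1)^{M+N}$.
\end{lemma}

\begin{proof}
Consider the triangle $\Delta=\{\alpha\geq0\}\cap(w_A+\Lambda^+)$, and let $\Theta$ be its part in the columns $0,\ldots,M$. We have $\Delta^-\supset\Lambda^-$ and $\Delta^+=w_A+\Lambda^+$. So the columns $\lambda_j,\ldots,M+\rho_j$ of $\Theta$ have more than $j$ points. For $j=0$ this says that all columns $0,\ldots,M$ are nonempty, and for $0<j<M$ it gives $M-j+e_j=M-j$ columns. By Lemma~\ref{lem-lift} there is $F\in V(\Theta)\cap\fm^M$ with $\overline F=(1-x)^M$.

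Since $\Theta\subset w_A+\Lambda^+$, we can take $h^+=0$. Column $M$ of $\Theta$ is the single point $w_A=(M,q)$, so $x^My^q$ has coefficient $(-1)^M$ in $F$. In a column $0\leq i<M$, a lattice point with $\nu<0$ has $\nu\leq\delta_i-u<\nu(w_A)$ by Lemma~\ref{lem-M}(2), and it does not lie in $\Theta$. Therefore
\[ F-(-1)^Mx^My^q\in V(\Lambda^-). \]
Column $M$ of $\Lambda^-$ consists of the points $(M,q+1),\ldots,(M,q+N)$, so also
\[ x^My^qz^N-(-1)^Nx^My^q\in V(\Lambda^-). \]
Hence we can take $h^-=(-1)^{M+N}x^M$. The residue of $h^-\omega_M$ at $0$ is $(-1)^{M+N}$.
\end{proof}

\begin{lemma}\label{lem-wB}
The vector $w_B$ lies in $\Sigma$, and $\ob(w_B)=0$.
\end{lemma}

\begin{proof}
Let $\Theta$ consist of the columns $i\leq M$ of $\Lambda^-$ and the columns $i\geq M$ of $w_B+\Lambda^+$. The two cones have the same column $M$. The columns $\lambda_j,\ldots,N+\rho_j$ of $\Theta$ have more than $j$ points, and for $0<j<N$ there are $N-j$ of them. Lemma~\ref{lem-lift} gives $F\in V(\Theta)\cap\fm^N$ with $\overline F=(1-x)^N$, and Lemma~\ref{lem-zero} applies to this $F$.
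\end{proof}

\section{Proofs of Theorem~1.1.A and Theorem~\ref{thm-degree}}

We first show that the Cohen--Macaulay property forces all polynomials to lift. A similar statement appears in \cite{GNS}. Here is a direct proof, which does not depend on whether $(\ast)$ holds.

\begin{proposition}\label{prop-CM}
If $R$ is Noetherian and Cohen--Macaulay, then $(L_n)$ holds for all $n\geq1$.
\end{proposition}

\begin{proof}
The ring $R$ is a positively graded domain of dimension $4$. Let $R_+$ be its part of positive degree in $T$, and let $G=\bigoplus_{n\geq0}\fp^{(n)}/\fp^{(n+1)}$. The exact sequences of $R$-modules
\[ 0\to R_+\to R\to S\to0,\qquad 0\to T^{-1}R_+\to R\to G\to0 \]
show that $R_+$ has depth $4$ and that $G$ has depth at least $3$. So $G$ is Cohen--Macaulay of dimension $3$. It is a domain, because it embeds in the associated graded ring of the regular local ring $S_\fp$. If $f^*\in G_1$ is the class of $f$, then $G/f^*G$ is Cohen--Macaulay and has no embedded primes.

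The ring $\bigoplus_{n\geq0}\fq_n/\fq_{n+1}$ is a domain, since the order of $\overline F$ at $x=1$ is additive in products. Let $P$ be the kernel of the natural map from $G$ to this ring. It is a prime ideal with $f^*\in P$ and $Z\notin P$. We claim that $P=f^*G$.

As $\fq_1=\fp$, a nonzero bihomogeneous element of $P$ is the class of some $F\in V(\Delta)\cap\fm^n$ with $n\geq1$ and $(x-1)^{n+1}\mid\overline F$. If $\overline F=0$, then $F\in f\fp^{(n-1)}$ and its class lies in $f^*G$. Otherwise $\rho_0(\Delta)-\lambda_0(\Delta)\geq n+1$, and we make two observations.
\begin{enumerate}
\item We have $e_0(2\Delta,2n+1)\geq2$ and $F^2\in\fq_{2n+1}$. By Lemma~\ref{lem-two}, $F^2\in fS+\fp^{(2n+1)}$. Since $fS\cap\fp^{(2n)}=f\fp^{(2n-1)}$, the class of $F^2$ lies in $f^*G$.
\item Raising the degree of $\Delta$ by $ab$ adds $u$ nonempty columns. So a triangle $\Delta'$ of degree $\deg(Z^{ab}F)$ has $e_0(\Delta',n+1)\geq2$. As in (1), the class of $Z^{ab}F$ lies in $f^*G$.
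\end{enumerate}
By (1), $P$ is the radical of $f^*G$. It is then the only associated prime of $G/f^*G$, so $Z$ is a nonzerodivisor on this ring. The claim now follows from (2).

We finish by induction on $n$, the case $n=1$ being clear. Assume $(L_n)$ and let $F\in\fq_{n+1}$ be homogeneous. After subtracting a multiple of $f$ we have $F\in\fp^{(n)}$. The class of $F$ lies in $P=f^*G$, and so $F\in fS+\fp^{(n+1)}$.
\end{proof}

\begin{proposition}\label{prop-fail}
If $(\ast)$ fails, then in every characteristic $(L_n)$ fails for some $n\leq u$.
\end{proposition}

\begin{proof}
Suppose that $(L_n)$ holds for all $n\leq u$. We will find a basis $w_0,w_1$ of $\ZZ^2$ that lies in $\Sigma$ and on which $\ob$ vanishes. By Proposition~\ref{prop-ob} this forces $\ob(w_A)=0$, which contradicts Lemma~\ref{lem-unit}.

Recall that $w_0=(u,v)$ generates the kernel of $\nu$. By $(L_u)$ there is $F\in V(\Delta_0)\cap\fm^u$ with $\overline F=(1-x)^u$. Since $\Delta_0=\Lambda^-\cap(w_0+\Lambda^+)$, Lemma~\ref{lem-zero} gives $w_0\in\Sigma$ and $\ob(w_0)=0$. It remains to find $w_1\in\Sigma$ with $\nu(w_1)=\pm1$ and $\ob(w_1)=0$. Let $r$ be the integer with $0<r<u$ and $\delta_r=u-1$. There are two cases.

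Suppose first that $r>M$. Let $w_1$ be the point in column $r$ with $\nu(w_1)=-1$, and consider
\[ \Delta=\{\alpha\geq0,\ \beta\geq\beta(w_1),\ \nu\geq-1\}. \]
On $\Delta^-$ we have $bi\geq s\nu\geq-s>-b$ by \eqref{eqn-theta}, so $\lambda_0(\Delta)=0$. Also $\Delta^+=w_1+\Lambda^+$, so $\rho_0(\Delta)=r$. By $(L_r)$ there is $F\in V(\Delta)\cap\fm^r$ with $\overline F=(1-x)^r$. The only lattice point of $\Delta$ outside $\Lambda^-$ is $w_1$, and it lies in column $r\geq M+1$. Lemma~\ref{lem-zero} gives $w_1\in\Sigma$ and $\ob(w_1)=0$.

Suppose now that $r\leq M$, and put $n=u-r$. Since $\delta_n=1$, there is a point $w_1$ in column $n$ with $\nu(w_1)=1$. Consider
\[ \Delta=\{\alpha\geq0,\ \beta\geq\beta(w_1),\ \nu\geq0\}. \]
Here $\Delta^-=\Lambda^-$. On $\Delta^+-w_1$ we have $-ai\geq t\nu\geq-t>-a$. So $\lambda_0(\Delta)=0$ and $\rho_0(\Delta)=n$. By $(L_n)$ there is $F\in V(\Delta)\cap\fm^n$ with $\overline F=(1-x)^n$. The only lattice point of $\Delta$ outside $w_1+\Lambda^+$ is the origin, and
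\[ n+M-N-1=(u-N-1)+(M-r)\geq0 . \]
Again Lemma~\ref{lem-zero} gives $w_1\in\Sigma$ and $\ob(w_1)=0$.
\end{proof}

\begin{lemma}\label{lem-order}
If $(\ast)$ fails and $f$ has a partner of order $\mu$, then $\mu\,\nu(w_B)=0$ in $k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-zero}, applied to the partner, gives $\mu w_0\in\Sigma$ and $\ob(\mu w_0)=0$. The vector $\nu(w_B)w_A-\nu(w_A)w_B$ lies in the kernel of $\nu$, so $\mu$ times this vector is an integer multiple of $\mu w_0$. Now apply $\ob$ and use Lemmas~\ref{lem-unit} and~\ref{lem-wB}.
\end{proof}

\begin{proof}[Proof of Theorem~1.1.A]
In positive characteristic $R$ is Noetherian by Lemma~\ref{lem-partner}(3), and it is not Cohen--Macaulay by Propositions~\ref{prop-CM} and~\ref{prop-fail}. In characteristic zero, Lemma~\ref{lem-order} and \eqref{eqn-wB} show that $f$ has no partner. By Lemma~\ref{lem-partner}(2), $R$ is not Noetherian.
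\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-degree}]
By Lemma~\ref{lem-partner}, the generating set contains $gT^{\mu u}$ for a partner $g$ of order $\mu$. Since $p\geq u$, it follows from \eqref{eqn-wB} that $p$ does not divide $\nu(w_B)$. So $p$ divides $\mu$ by Lemma~\ref{lem-order}.
\end{proof}

The next example shows that the vector $w_1$ is really needed in Proposition~\ref{prop-fail}.

\begin{example}\label{ex-two}
Let $(a,b,c)=(23,29,39)$, as in Example~\ref{ex-intro}(3). We can take $x=X^8/Y^5Z$, so that $w_0=(4,1)$. The lattice points of $\Delta_0$ are
\[ (0,0);\quad(1,1),(1,2);\quad(2,1),(2,2),(2,3),(2,4);\quad(3,1),(3,2);\quad(4,1). \]
In characteristic $2$ the polynomial
\[ F=1+x^4y+(x+x^2+x^3)yz+x^2y(z^2+z^3)\in V(\Delta_0) \]
satisfies
\[ F/y\equiv(1+x)^4+(1+x)^3z+(1+x)^2(z^2+z^3)\pmod{z^4}. \]
It is therefore a partner of order $1$, and $\ob(w_0)=0$. The failure occurs at $w_1=(3,1)$. The corresponding triangle contains the origin and five more lattice points, which lie in the rows $j=1$ and $j=2$. A polynomial supported on these points has the form $y\big(\gamma y^{-1}+h_0(x)+h_1(x)z\big)$. The coefficient of $z^2$ in the bracket is the constant $\gamma$, so the polynomial can lie in $\fm^3$ only if $\gamma=0$. Thus $(1-x)^3$ does not lift, and $(L_3)$ fails in every characteristic.
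\end{example}

\section{Proofs of Theorem~1.1.B and Corollary~\ref{cor-main}}

\begin{lemma}\label{lem-all}
If $(\ast)$ holds, then $f$ has a partner $g$ of order $1$, and $(L_n)$ holds for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $F\in V(\Delta)$, with $\overline F$ a nonzero multiple of $(x-1)^n$. Then $e_0(\Delta,n)\geq1$. If $n\leq u$, Lemma~\ref{lem-e} gives $e_j(\Delta,n)\geq e_j\geq0$ for all $j<n$, and Lemma~\ref{lem-lift} proves $(L_n)$. Applying $(L_u)$ to $\Delta_0$ and $(1-x)^u$ gives the partner $g$.

For $n>u$ we use induction. Write $\overline F=(1-x)^uh$. The exponents of $h$ lie in $[\lambda_0(\Delta),\rho_0(\Delta)-u]$, which is the range of nonempty columns of the triangle $\Delta'=\Delta^-\cap(\Delta^+-w_0)$. By $(L_{n-u})$ we have $h=\overline H$ for some $H\in V(\Delta')\cap\fm^{n-u}$. Then $gH\in V(\Delta)\cap\fm^n$ and $\overline{gH}=\overline F$.
\end{proof}

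\begin{proof}[Proof of Theorem~1.1.B]
By Lemma~\ref{lem-partner}(1), Theorem~\ref{thm-criteria} applies to $f$ and $g$ with $n_1=1$ and $n_2=u$. For $1\leq n\leq u-1$ we have $g\in\fp^{(n)}$, so
\[ S/\big((f,g)+\fp^{(n)}\big)=S/(fS+\fp^{(n)}). \]
This ring is Cohen--Macaulay by $(L_n)$. Hence $R$ is Noetherian and Gorenstein.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Theorems~1.1.A and~1.1.B show that each of (a), (b) and (c) is equivalent to (e).

Assume (e). Let $h(d)=\dim_k(S/fS)_d$. This is the number of nonempty columns of a triangle of degree $d$, and it does not depend on $k$. By $(L_n)$,
\[ \dim_k(\fp^{(n)})_d-\dim_k(\fp^{(n-1)})_{d-uc}=\max\big(0,h(d)-n\big) \]
for all $n\geq1$. Induction on $n$ gives (d).

Conversely, assume (d). A partner of order $\mu$ exists exactly when
\[ \dim_k(\fp^{(\mu u)})_{\mu ab}>\dim_k(\fp^{(\mu u-1)})_{\mu ab-uc}. \]
By Lemma~\ref{lem-partner}(3) this inequality holds for some $\mu$ in characteristic $p$. By (d) it also holds in characteristic zero. Lemma~\ref{lem-partner}(1) and Theorem~\ref{thm-criteria} now give (c).
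\end{proof}

\end{document}
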